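\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,tikz}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\de}{\mathop{}\!\mathrm{d}}

\begin{document}

\title{\textbf{\textsc{Bright Lines and Brinkmanship}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Does a large enough risk of catastrophe force rival AI developers to stay within the safety threshold? We answer this question for the stationary Markov perfect equilibria of the two-firm game of Fudenberg and Koh. The answer depends on the shape of the hazard. If the hazard jumps at the threshold and safety advances at more than half the maximum speed, then at high risk pacing the frontier is the only equilibrium outcome. If the hazard is continuous, as it is under linear risk, then at every sufficiently high level of risk there is a symmetric equilibrium in which both firms cross the threshold, remain beyond it, and suffer disaster with probability one. The hazard they bear does not fall as the technology becomes more dangerous. When the jump accounts for most of the risk, we also find the exact cutoffs at which the set of symmetric equilibrium outcomes changes.
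\end{abstract}

\section{Introduction}

One hope about advanced AI is that the danger will discipline the race. Firms that expect an accident to destroy them all should hold back of their own accord, and the greater the danger, the less need there should be for anyone to make them. \citet{FKa} give this hope a precise setting. Two firms choose how fast to develop while a safety threshold advances at a fixed rate, and both face a disaster hazard whenever either is beyond the threshold. Fudenberg and Koh examine two strategy profiles. They show that at high risk a profile that paces the frontier is a Markov perfect equilibrium (MPE) while the profile that always races is not, and they call this regime ``pacing only.'' That leaves open what other equilibria do, which is what matters for anyone who proposes to rely on self-restraint. Does high enough risk make \emph{every} Markov equilibrium safe?

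We answer this question for stationary MPE, in which play depends on each firm's position relative to safety. Firms start tied on the threshold. We fix the shape of the hazard and scale it up.

Our main result is a dichotomy. Suppose the hazard jumps at the threshold, so that the threshold is a \emph{bright line}. If safety advances at more than half the maximum speed, then at high risk pacing is the unique equilibrium outcome, and the probability of disaster is exactly zero. Suppose instead that the hazard is continuous. Then no amount of risk guarantees safety. There is a symmetric equilibrium in which the firms race past the threshold until the hazard reaches a given level, and then bear that hazard forever. The level does not depend on the scale of risk. Under linear risk, making the technology ten times as dangerous leads the firms to stand ten times closer to the threshold, and their long-run hazard is unchanged.

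The unsafe equilibrium rests on brinkmanship. A continuous hazard lets a leader choose how much danger to create, and it creates just enough to stop the follower from catching up. A bright line removes this instrument, because the smallest available dose of danger is already large.

Our second result covers hazards for which the jump accounts for most of the risk, including every constant hazard, and it allows any safety speed. It shows that the three regimes of Fudenberg and Koh then describe all symmetric equilibrium outcomes, provided in the high-risk regime that the equilibrium has an outcome from every state.

The uniqueness proofs must cover arbitrary Borel strategies, whose values can be discontinuous. We therefore do not work with a system of Bellman equations. We show that in every stationary MPE a firm's value is nonincreasing in its rival's position, and we use this to construct a quantity that is monotone along equilibrium paths.

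\textbf{Related work.} Three literatures bear on these results.

\emph{AI races.} The model, the solution concept, and the existence of the racing and pacing equilibria are due to \citet{FKa}. They also bound disaster probability across subgame-perfect equilibria, and our Lemma~\ref{lem:pause} adapts the pausing deviation and payoff comparison behind that bound. In \citet{FKb} stopping is irreversible, and under perfect monitoring every equilibrium stops by a date that falls as risk rises. Our brinkmanship equilibrium relies on firms being able to resume development. \citet{ABS} and \citet{Gan} study races in which each developer makes a single choice.

\emph{Thresholds and brinkmanship.} \citet{Barrett} shows that a known catastrophic threshold can make avoiding catastrophe an equilibrium, and that uncertainty about its location typically destroys that equilibrium. Here the safe equilibrium exists with or without a jump, and the jump decides whether its outcome is the only one. The use of shared risk as a threat goes back to \citet{Schelling}. The invariance of our equilibrium hazard resembles the neutrality of escalation in \citet{Nalebuff}.

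\emph{Markov equilibria in continuous time.} Our construction uses a curve of states at which both firms stop gaining ground, an idea from the early-stopping equilibria of \citet{FT}. Differential games often have a continuum of Markov steady states \citep{TM,DL}, so uniqueness under a bright line is not something the Markov restriction delivers by itself.

\section{Model}

The model is that of \citet{FKa}, written in coordinates relative to safety.

\subsection{Development, safety, and disaster risk}

Each firm $i\in\{1,2\}$ raises its capability $A_i$ at a speed in $[0,1]$, and $j$ denotes its rival. The safety threshold $X$ rises at speed $g\in(0,1)$. Firm $i$'s \emph{position} is $x_i=A_i-X$. Put $v=1-g$. A \emph{path} is an absolutely continuous $x_t=(x_{1t},x_{2t})$ with $\dot x_i\in[-g,v]$ almost everywhere. Firm $i$ \emph{races}, \emph{paces}, or \emph{pauses} when $\dot x_i$ is $v$, $0$, or $-g$. The \emph{safety tie} is $O=(0,0)$. From $O$, \emph{pacing} means the constant path and \emph{racing} means the path $(vt,vt)$.

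The frontier's distance above safety is $D=\max\{x_1,x_2\}$. Disaster ends all profits and arrives at rate
\begin{equation}\tag{RISK}\label{risk}
\lambda(D)=0\ \text{ for }D\le0,\qquad \lambda(D)=\lambda_0+\phi(D)\ \text{ for }D>0.
\end{equation}
The \emph{jump} is $\lambda_0\ge0$. The function $\phi$ is continuous, nondecreasing, and concave on $[0,\infty)$, is $C^2$ on $(0,\infty)$, and has $\phi(0)=0$.

\subsection{Payoffs}

Flow profit is $e^{\alpha A_i-\beta A_j}$ with $\alpha>\beta>0$, and the discount rate is $r$. We assume $r>\alpha$, as Fudenberg and Koh do for their bound on risk. Write
\[
c=\alpha-\beta,\qquad \rho=r-gc,\qquad \delta=r-c=\rho-vc,\qquad \gamma=v\alpha+g\beta .
\]
Let $\pi_i(x)=e^{\alpha x_i-\beta x_j}$ and $m(D)=\rho+\lambda(D)$, and write $m(x)$ for $m(\max\{x_1,x_2\})$. After dividing by $e^{cX_0}$, firm $i$'s payoff on a path is
\[
\int_0^\infty w_t\,\pi_i(x_t)\de t,\qquad w_t=\exp\Big\{-\int_0^t m(x_s)\de s\Big\}.
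\]
The growth rate of $\pi_i$ lies between $-(g\alpha+v\beta)>-\alpha$ and $\gamma<\alpha$. Since $\rho-\gamma=r-\alpha$, every payoff from $x$ is at most $\pi_i(x)/(r-\alpha)$.

Remaining at $x$ forever gives $H_i(x)=\pi_i(x)/m(x)$, so pacing from $O$ gives $1/\rho$. If both firms race forever, firm $i$ gets $\pi_i(x)R(D)$, where
\[
R(D)=\int_0^\infty\exp\Big\{-\delta t-\int_0^t\lambda(D+vs)\de s\Big\}\de t .
\]
The \emph{effective hazard} is $\lambda^{\mathrm{eff}}=1/R(0)-\delta\ge\lambda_0$.

\subsection{Strategies and equilibrium}

A Markov strategy is \emph{stationary} if it depends only on $x$. It is then a Borel map $\sigma_i:\mathbb R^2\to[-g,v]$. Shifting $A_1$, $A_2$, and $X$ by a common amount only rescales payoffs, so $x$ is the payoff-relevant state in the sense of \citet{MT}. A profile is \emph{symmetric} if $\sigma_1(x_1,x_2)=\sigma_2(x_2,x_1)$.

For a profile $\sigma$, let $K[\sigma](x)$ be the intersection, over all neighborhoods of $x$, of the closed convex hull of the values that $\sigma$ takes on the neighborhood. The same operation applied to $\sigma_i$ alone gives an interval $K_i(x)=[k_i(x),\bar k_i(x)]$, with $k_i$ lower and $\bar k_i$ upper semicontinuous. A path is \emph{admissible} if $\dot x\in K[\sigma](x)$ almost everywhere. Firm $i$'s value $V_i(x)$ is the supremum of its payoff over admissible paths from $x$.

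\begin{definition}[Equilibrium]
A stationary profile is an \emph{MPE} if no deviation, including a history-dependent one, raises a firm's value after any history. An \emph{outcome} from $x$ is an admissible path that attains both $V_1(x)$ and $V_2(x)$. An MPE is \emph{regular} if it has an outcome from every state.
\end{definition}

We use two facts from \citet{FKa}. Call a path \emph{$i$-feasible} if $\dot x_j\in K_j(x)$ almost everywhere.

\begin{enumerate}[label=(F\arabic*)]
\item Every path that is admissible under $\sigma$, or under a deviation by $i$, is $i$-feasible. Moreover, some deviation makes every $i$-feasible path admissible (their Lemma 3(iv) and the proof of their Lemma 1). Hence $\sigma$ is an MPE if and only if, for all $i$ and $x$, $V_i(x)$ equals the supremum of $i$'s payoff over $i$-feasible paths from $x$.
\item If $\lambda^{\mathrm{eff}}\le v\alpha$, racing is an outcome from $O$ of a regular symmetric stationary MPE. If $\lambda^{\mathrm{eff}}\ge vc$, the same is true of pacing (their Theorem 1 and Lemmas 8 and 9).
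\end{enumerate}

\section{Equilibrium}

\subsection{High risk}

\begin{theorem}[Bright lines and brinkmanship]\label{thm:main}
Fix $\alpha,\beta,r,g$ and a hazard shape $\ell\not\equiv0$ of the form \eqref{risk}. There is $\bar N$ such that the following hold for $\lambda=N\ell$ whenever $N\ge\bar N$.
\begin{enumerate}[label=(\alph*)]
\item \emph{A jump forces pacing.} If $\lambda_0>0$ and $g>1/2$, pacing is the unique outcome from the safety tie across all stationary MPE.
\item \emph{Continuity permits certain disaster.} If $\lambda_0=0$, then for every $\theta\in(0,(1-g)\alpha]$ there is a symmetric stationary MPE with the following outcome from the safety tie. Both firms race to the distance $D_\theta$ at which $\lambda(D_\theta)=\theta$, and they remain at that distance forever. Disaster occurs with probability one.
\end{enumerate}
\end{theorem}

For $g>1/2$, then, high risk forces pacing if and only if the hazard jumps. Part (a) requires neither symmetry nor regularity. In part (b), $D_\theta\to0$ as $N\to\infty$, so the probability of disaster by date $t$ converges to $1-e^{-\theta t}$. Part (b) covers linear risk. It also covers a hazard that climbs from zero to a plateau over an arbitrarily short fixed distance, even though the plateau alone would fall under part (a).

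\subsection{Brinkmanship}

Figure~\ref{fig} shows the equilibrium in part (b). Through the point $(D_\theta,D_\theta)$ draw the curve $\Gamma_1$ on which firm 1 leads and the follower's value of standing still, $H_2$, is constant. Along this curve, each step that the follower takes toward the leader is exactly offset by a slightly higher leader and the hazard that comes with it. The curve $\Gamma_2$ is the mirror image. Both firms race inside the region bounded by these curves and pace on them. A leader that is outside the region pauses.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1,font=\small]
\fill[black!8] (-3.4,-3.4) rectangle (0,0);
\draw[dashed] (-2,0)--(0,0)--(0,-2);
\draw[very thick] (0,-2)..controls(0.1,-1)and(0.45,0.2)..(0.8,0.8);
\draw[very thick] (-2,0)..controls(-1,0.1)and(0.2,0.45)..(0.8,0.8);
\draw[->] (0,-3.4)--(0,-2.1); \draw[->] (-3.4,0)--(-2.1,0);
\draw[->] (2,2)--(0.9,0.9); \draw[->,thick] (0,0)--(0.7,0.7);
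\draw[->] (-1.7,-1.7)--(-1.1,-1.1);
\draw[->] (2.2,-1.6)--(1.5,-1.1); \draw[->] (-1.6,2.2)--(-1.1,1.5);
\fill (0,0) circle(1.5pt) node[below left]{$O$};
\fill (0.8,0.8) circle(2pt) node[right=4pt]{$(D_\theta,D_\theta)$};
\node at (0.65,-0.7){$\Gamma_1$}; \node at (-0.7,0.6){$\Gamma_2$};
\node at (0.4,-2.8){$E_1$}; \node at (-2.8,0.35){$E_2$};
\node at (1.3,1.75){$\Delta$}; \node at (-2.1,-2.1){$\mathcal R$};
\node at (2.5,-1.9){$\mathcal C_1$}; \node at (-1.9,2.5){$\mathcal C_2$};
\end{tikzpicture}
\caption{Brinkmanship in the $(x_1,x_2)$ plane. The shaded states are safe, and every point of $\Gamma_1\cup\Gamma_2$ is a steady state.}
\label{fig}
\end{figure}

At $(D_\theta,D_\theta)$ both firms would gain from a joint retreat, but neither gains by starting one. A firm that pauses becomes the follower, and its rival retreats only far enough to keep it indifferent. The leader is willing to hold the curve because doing so preserves its lead. If it dropped back to safety it would avoid a hazard of at most $\theta$, but the follower would close the gap at rate $v$, and $\theta\le v\alpha$ makes this the larger loss. This comparison does not involve $N$, which only determines how close the curves lie to the threshold.

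We prescribe this behavior within a fixed distance $d$ of safety. We then show that no deviation pays \emph{however play is specified beyond $d$}, even if the deviator could dictate both firms' speeds there. To complete the profile we let it admit every path beyond $d$, as the solution concept allows. The resulting MPE has an outcome from every state with $D\le d$, but we do not claim that it is regular.\footnote{For the convex hazard $N(e^{\chi D}-1)$, with $\chi$ as in Appendix~\ref{app:brink} and $N\ge\rho$, Steps 1--4 of that proof apply with $d=\infty$. No completion is then needed, and the equilibrium is regular.}

\subsection{Why a jump forces pacing}

The starting point is a property of all stationary equilibria.

\begin{lemma}[Monotone values]\label{lem:mono}
In every stationary MPE:
\begin{enumerate}[label=(\roman*)]
\item $V_i$ is nonincreasing in $x_j$.
\item If a path has $\dot x_j\ge k_j(x)$ almost everywhere on $[0,T]$, then
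\[
V_i(x_0)\ge\int_0^Tw_t\pi_i(x_t)\de t+w_TV_i(x_T).
\]
This applies to every path on which $j$ races. In particular $V_i\ge\pi_iR(D)$, and $V_i(x)\ge H_i(x)$ whenever $k_j(x)\le0$.
\item Along an outcome, $V_i(x_t)$ is the continuation payoff, so $\frac{\de}{\de t}V_i=mV_i-\pi_i$ almost everywhere. Every tail of an outcome is an outcome.
\end{enumerate}
\end{lemma}

If a rival starts further back, a firm can repeat the plan it would otherwise have followed. Markov strategies ignore the past, so the rival either stays further back or rejoins the original path. This gives (i), and it limits the use of future rewards to make firms accept present risk.

Say that the \emph{jump dominates} if
\begin{equation}\tag{JD}\label{JD}
\lambda^{\mathrm{eff}}-\lambda_0<(1-g)(\alpha-\beta).
\end{equation}
This holds for every constant hazard, and it holds for any fixed $\phi$ once $\lambda_0$ is large. The next result is the main step toward uniqueness.

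\begin{proposition}[No way back]\label{prop}
Fix a stationary MPE and an outcome from $Z=(0,-G)$, where $G\ge0$. Let $f_i=V_i(Z)/\pi_i(Z)$. Suppose that either \eqref{JD} holds or $f_1,f_2>1/(\delta+\lambda_0)$.
\begin{enumerate}[label=(\alph*)]
\item If both positions exceed their initial values throughout some interval $(0,\varepsilon)$, then both firms race forever.
\item If $f_1,f_2\ge1/\rho$, then the outcome stays at $Z$ until some $T\in[0,\infty]$, and both firms race from $T$ on.
\end{enumerate}
\end{proposition}

Part (a) says that firms that cross together cannot later stop or return. Part (b) rules out schemes in which they take turns falling behind.

Theorem~\ref{thm:main}(a) now follows from the signs of $k_1(O)$ and $k_2(O)$. If neither is positive, each firm can secure the pacing payoff, and part (b) gives pacing. If both are positive, part (a) gives perpetual racing, which a brief pause improves on when $g>1/2$ and risk is high. If only one is positive, that firm must be crossing in order to extract a lead. A jump larger than $\gamma$, the fastest rate at which its profit can grow, makes this unprofitable.

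\subsection{Exact cutoffs}

\begin{theorem}[Outcomes when the jump dominates]\label{thm:cut}
Assume \eqref{JD}, let $g\in(0,1)$, and consider outcomes from the safety tie.
\begin{enumerate}[label=(\alph*)]
\item \emph{Low risk.} If $\lambda^{\mathrm{eff}}<(1-g)(\alpha-\beta)$, racing is the unique outcome across all stationary MPE.
\item \emph{Intermediate risk.} If $(1-g)(\alpha-\beta)<\lambda^{\mathrm{eff}}\le(1-g)\alpha$, the outcomes of symmetric stationary MPE are exactly racing and pacing.
\item \emph{High risk.} If $\lambda^{\mathrm{eff}}>(1-g)\alpha$, pacing is the unique outcome across all regular symmetric stationary MPE. Symmetry can be dropped if $\lambda_0>(1-g)\alpha+g\beta$.
\end{enumerate}
\end{theorem}

Condition \eqref{JD} is automatic in part (a). Part (c) implies that, for any safety speed and any $\phi$, a large enough jump makes pacing the only outcome of a regular stationary MPE. Together the two theorems show that effective hazard, which determines whether the pacing equilibrium exists, does not determine whether it is the only possibility.

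Our uniqueness results do not cover strategies that depend on calendar time or on history. We also leave open whether $g>1/2$ is necessary in Theorem~\ref{thm:main}(a), and how large the hazard $\theta$ in Theorem~\ref{thm:main}(b) can be made.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:mono}}

\emph{Step 1: a comparison path.} Let $\hat x$ be a path with $\dot{\hat x}_j\ge k_j(\hat x)$ almost everywhere, and let $z\le\hat x_{j0}$. We construct an $i$-feasible path $x$ with $x_i=\hat x_i$, $x_{j0}=z$, and $x_j\le\hat x_j$.

Put $k^n(x)=\inf_{x'}\{k_j(x')+n|x-x'|\}$. These functions are Lipschitz, and they increase to $k_j$ because $k_j$ is bounded and lower semicontinuous. Let $x^n$ have $x^n_i=\hat x_i$, $x^n_{j0}=z$, and $\dot x^n_j=k^n(x^n)$. The comparison theorem for scalar Lipschitz equations gives $x_j^n\le x_j^{n+1}\le\hat x_j$, so $x^n$ converges to a path $x$. At each date,
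\[
k_j(x_t)\le\liminf_n k^n(x^n_t)\le\limsup_n k^n(x^n_t)\le\bar k_j(x_t).
\]
The first inequality holds because $k^n\ge k^{n'}$ for $n\ge n'$ and each $k^{n'}$ is continuous. The last holds because $k^n\le\bar k_j$ and $\bar k_j$ is upper semicontinuous. Fatou's lemma, applied on every time interval, gives $\dot x_j\in K_j(x)$ almost everywhere. At every date, firm $i$'s flow is weakly higher on $x$ than on $\hat x$, and the hazard is weakly lower.

\emph{Step 2: consequences.} Applying Step 1 to each $i$-feasible $\hat x$ and using (F1) gives (i). The inequality in (ii) holds for $i$-feasible paths by (F1) and concatenation. Step 1 and (i) extend it to the stated paths. The two special cases use joint racing and the constant path, with $T\to\infty$. Finally, an outcome is $i$-feasible for both firms. If its continuation payoff at some date were below $V_i(x_t)$, (ii) would show that it does not attain $V_i(x_0)$. This proves (iii). \qed

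\subsection{Proof of Proposition \ref{prop}}

Let $p_i(t)=x_{it}-Z_i$, $\mu_t=\min\{p_1(t),p_2(t)\}$, and $y_i(t)=V_i(x_t)/\pi_i(Z)$. Firm $i$ is a \emph{laggard} when $p_i=\mu$. A date is \emph{even} if $p_1=p_2$, and an \emph{excursion} is a maximal interval with no even dates. At the state $Z+(p,p)$ the frontier is $p$ and firm $i$'s flow is $\pi_i(Z)e^{cp}$. Define
\[
M(p)=\exp\Big\{\frac1v\int_0^pm(s)\de s\Big\},\qquad F(p)=\int_0^p\frac{e^{cs}}{vM(s)}\de s,
\]
\[
J_i(t)=F(p_i(t))+\frac{y_i(t)}{M(p_i(t))},\qquad
I_i(p)=F(p)+\frac{V_i(Z+(p,p))}{\pi_i(Z)M(p)} .
\]
These express values in terms of joint racing along the diagonal through $Z$. The $J_i$ are locally Lipschitz in $t$. Lemma~\ref{lem:mono}(ii), applied to joint racing, shows that $I_i$ is nonincreasing, and $I_i(0)=f_i$. Lemma~\ref{lem:mono}(i) gives
\begin{equation}\label{order}
J_i\le I_i(p_i)\ \text{ if }p_i\le p_j,\qquad J_i\ge I_i(p_i)\ \text{ if }p_i\ge p_j.
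\end{equation}
Let $\psi_i(p)=e^{-cp}M(p)(f_i-F(p))$. Then $\psi_i(0)=f_i$, $v\psi_i'=(\delta+\lambda)\psi_i-1$, and
\begin{equation}\label{yJ}
y_i=e^{cp_i}\psi_i(p_i)+M(p_i)(J_i-f_i).
\end{equation}

\emph{Step 1: delay above safety is costly.} We show that
\begin{equation}\label{margin}
(\rho+\lambda_0+\phi(p))\,\psi_i(p)>1\qquad\text{for all }p\ge0.
\end{equation}
If $f_i>1/(\delta+\lambda_0)$, the differential equation makes $\psi_i$ increasing on $[0,\infty)$, and \eqref{margin} follows from $\rho>\delta$.

Suppose instead that \eqref{JD} holds. The function $R$ solves the same equation and $f_i\ge R(0)$, so $\psi_i\ge R$ on $[0,\infty)$. Let $Q(z)=\int_0^\infty\exp\{-zt-\int_0^t\phi(vs)\de s\}\de t$. Since $\phi$ is subadditive, $R(p)\ge Q(\delta+\lambda_0+\phi(p))$, with equality at $p=0$. Integrating the derivative of the integrand shows that $1/Q(z)-z$ is the mean of $\phi(vt)$ under the density proportional to that integrand. Raising $z$ shifts this density toward earlier dates, so the mean is nonincreasing in $z$. Therefore
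\[
1/R(p)\le\delta+\lambda_0+\phi(p)+(\lambda^{\mathrm{eff}}-\lambda_0)<\rho+\lambda_0+\phi(p).
\]

\emph{Step 2: a monotone quantity.} By Lemma~\ref{lem:mono}(iii), at almost every date at which $i$ is a laggard,
\[
M(\mu)\dot J_i=\Big(1-\frac{\dot\mu}v\Big)\big(m(\mu)y_i-e^{c\mu}\big)+e^{c\mu}\big(1-e^{-\beta|p_1-p_2|}\big)+\big(m(x_t)-m(\mu)\big)y_i .
\]
The jump in $m$ does not affect this chain rule, because $\dot\mu=0$ almost everywhere on $\{\mu=0\}$. The last term is nonnegative since $x_1=p_1\ge\mu$. Let $\xi_t$ be the sum of the first two terms divided by $M(\mu)$, taking $i=1$ at even dates. Call a date \emph{good} if $m(\mu)y_i\ge e^{c\mu}$ for each laggard $i$. At almost every good date, $\xi\ge0$ and each laggard has $\dot J_i\ge0$, and $\xi>0$ unless the date is even.

Put $I=I_1+I_2$. We claim that if $a$ is even and almost every date in $[a,t]$ is good, then
\begin{equation}\label{lyap}
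I(\mu_t)\ge I(\mu_a)+\int_a^t\xi_s\de s .
\end{equation}
Consider an excursion that starts at $a'$ and has laggard $i$. At any later date $s\le t$ in its closure, \eqref{order} gives
\[
I_i(\mu_s)\ge J_i(s)\ge I_i(\mu_{a'})+\int_{a'}^s\xi>I_i(\mu_{a'}).
\]
Hence $\mu_s<\mu_{a'}$, and so $I_j(\mu_s)\ge I_j(\mu_{a'})$. This proves \eqref{lyap} across the excursion. At even dates $I(\mu)$ equals the Lipschitz function $J_1+J_2$, whose derivative is at least $\xi$ at almost every such date. Integrating over the even dates and adding the increments over the excursions proves the claim.

\emph{Step 3: part (a).} Let $a$ be the largest date up to which both firms race, and suppose it is finite. Then $a$ is even and $J_i(a)=f_i$, so $I(\mu_a)=I(0)$. By \eqref{yJ}, \eqref{margin}, and continuity, there is an interval after $a$ on which $\mu>0$ and $m(\mu)y_i>e^{c\mu}$ for both firms. There $I(\mu_t)\le I(0)$, so \eqref{lyap} forces $\xi=0$ almost everywhere. Thus $p_1=p_2$ and $\dot\mu=v$ on that interval, contrary to the choice of $a$.

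\emph{Step 4: in part (b), neither firm falls back first.} Now let $f_i\ge1/\rho$ for both firms. For $p\le0$ we have $\psi_i(p)=(1-e^{\delta p/v})/\delta+f_ie^{\delta p/v}$. So when $i$ is a laggard and $\mu\le0$, \eqref{yJ} gives
\begin{equation}\label{gron}
\frac{m(\mu)y_i-e^{c\mu}}{M(\mu)}\ge\omega(\mu)+\rho(J_i-f_i),\qquad
\omega(\mu):=\Big(\frac\rho\delta-1\Big)\big(e^{-\delta\mu/v}-1\big)\ge0 .
\end{equation}
Let $T=\inf\{t:\mu_t>0\}$. At even dates up to $T$, $J_i=I_i(\mu)\ge f_i$. On excursions, \eqref{gron} and Gronwall's inequality preserve $J_i\ge f_i$ for the laggard. Hence every date up to $T$ is good, and $\xi\ge(1-\dot\mu/v)\,\omega(\mu)$.

We show that the path is constant up to $T$. Suppose not. If $\xi$ vanished almost everywhere, all dates would be even and $\dot\mu=v$ whenever $\mu<0$, which would force $\mu\equiv0$. So $\int_0^{t_0}\xi>0$ for some finite $t_0\le T$. By \eqref{lyap}, $\mu<0$ from $t_0$ up to $T$, and therefore $T=\infty$.

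Even dates are unbounded. Indeed, on an infinite excursion starting at $a$ we would have $\mu<\mu_a$ throughout. The laggard's flow would stay below $\pi_i(Z)e^{c\mu_a}$, so $y_i(a)<e^{c\mu_a}/\rho$, although $a$ is good.

Take an even date $a\ge t_0$. The function $\xi$ cannot vanish almost everywhere after $a$, since $\mu$ would then rise to zero. By \eqref{lyap}, eventually $\mu<\mu_a<0$, and then $\xi\ge(1-\dot\mu/v)\,\omega(\mu_a)$. As $\mu$ is bounded above, $\int^\infty\xi=\infty$. Thus $I(\mu_t)\to\infty$, which requires $\mu_t\to-\infty$. Since $V_1\le\pi_1/(r-\alpha)$, it follows that $V_1(x_t)\to0$ along even dates.

On the other hand, let $t\ge t_0$ be even, and let $s<t$ be the last earlier date with $\pi_1(x_s)\ge\pi_1(Z)$. At $s$ we have $\alpha p_1=\beta p_2$ and $\mu\le0$, so $p_2\le p_1\le0$. Joint racing from $x_s$ until $x_1=0$ is safe, gives firm 1 a flow of at least $\pi_1(Z)$, and ends at a state with $x_2\le-G$. By Lemma~\ref{lem:mono}, $V_1(x_s)\ge H_1(Z)$. Between $s$ and $t$, firm 1's flow is at most $mH_1(Z)$, so
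\[
V_1(x_s)\le(1-w_t/w_s)H_1(Z)+(w_t/w_s)V_1(x_t).
\]
Hence $V_1(x_t)\ge H_1(Z)$, a contradiction.

\emph{Step 5: leaving $Z$.} If $T=\infty$ we are done. Otherwise restart the clock at $T$, so that $\mu>0$ at dates arbitrarily close to zero. By \eqref{margin} at $p=0$ and continuity, there is $\varepsilon>0$ such that $\dot y_1,\dot y_2>0$ at almost every date in $[0,\varepsilon]$ with $x_1>0$. We show that up to $\varepsilon$ the path avoids the rays $L_i=\{p_i=0<p_j\}$.

Define $\tilde J_i$ like $J_i$ but with $\min\{p_i,0\}$ in place of $p_i$. On the wedge $W_i=\{p_j\le p_i\le0\}$, which contains $Z$, \eqref{order} gives $\tilde J_i\ge f_i$. Suppose the path is on $L_i$ at some $t\le\varepsilon$, and let $a<t$ be its last earlier date in $W_i$. Consider the dates in $(a,t]$.

If $p_i\le0$, then $p_i<p_j$, and Step 2 and \eqref{gron} give $\dot{\tilde J}_i>(1-\dot\mu/v)\rho(\tilde J_i-f_i)$. If $p_i>0$ and $x_1>0$, then $\dot{\tilde J}_i=\dot y_i>0$. For $i=1$ these cases are exhaustive, because $x_1=p_1$. Gronwall's inequality then gives $y_1(t)=\tilde J_1(t)>f_1$, which contradicts Lemma~\ref{lem:mono}(i). So the path avoids $L_1$. For $i=2$, the path on $(a,t]$ avoids $W_2\cup L_1$, which contains the boundary of the quadrant $\{p_1<0<p_2\}$. It ends outside that quadrant, so it stays outside its closure. Thus $p_2>0$ implies $x_1>0$, the two cases are again exhaustive, and the same contradiction follows.

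Consequently, every maximal interval with $\mu>0$ that begins before $\varepsilon$ begins at $Z$. By part (a), both firms race forever from its first date. There is therefore only one such interval, and it begins at date zero. \qed

\subsection{Proof of Theorem \ref{thm:main}(a)}

\begin{lemma}[No one-sided crossing]\label{lem:one}
If $\lambda_0>\gamma$, no stationary MPE with an outcome from $O$ has $k_i(O)>0\ge k_j(O)$.
\end{lemma}

\begin{proof}
Take $i=1$, and let $f=V_1/\pi_1$ along the outcome. Lemma~\ref{lem:mono}(ii) gives $f(0)\ge1/\rho$. Since $k_1$ is positive near $O$, $x_1>0$ on an initial interval. While $x_1>0$,
\[
\dot f\ge(\rho+\lambda_0-\gamma)f-1,
\]
so $f$ increases and would grow without bound if this lasted forever. As $f\le1/(r-\alpha)$, there is a first date $t>0$ with $x_{1t}=0$, and $f(t)>1/\rho$. Up to that date $mf>1$, so $V_1(x_t)>V_1(O)$. By Lemma~\ref{lem:mono}(i), $x_t=(0,-G)$ for some $G>0$.

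We must have $k_1(x_t)\le0$, for otherwise $x_1$ would be increasing just before $t$. Hence $V_2(x_t)\ge\pi_2(x_t)/\rho$. Since $\lambda_0>\gamma>vc$, we have $1/\rho>1/(\delta+\lambda_0)\ge R(0)$. Proposition~\ref{prop}(b) therefore applies to the tail from $x_t$. It makes $f(t)$ a weighted average of $1/\rho$ and $R(0)$, which contradicts $f(t)>1/\rho$.
\end{proof}

\begin{lemma}[Pausing beats racing]\label{lem:pause}
Let $\lambda=N\ell$, $\lambda_0>0$, and $g>1/2$. For all large $N$, every stationary MPE has $V_i(O)>1/\lambda_0$ for both firms.
\end{lemma}

\begin{proof}
Put $s=1/\lambda_0$, which tends to zero as $N\to\infty$. Within any fixed multiple of $s$ from $O$, we have $\pi_i=1+o(1)$ and $m\le\lambda_0(1+o(1))$. All error terms below are uniform over equilibria. In particular, $\lambda_0V_i(O)\ge\lambda_0R(0)\ge1-o(1)$. We prove the claim for firm 2. Let $S=(vs,-gs)$, the state reached from $O$ if firm 2 pauses for time $s$ while firm 1 races.

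\emph{Step 1: the leader's value at $S$.} Let firm 2 race from $S$, while firm 1 pauses for time $vs/g$ and then paces for time $(2g-1)s/(gv)$. The second phase is safe and ends at $O$. Lemma~\ref{lem:mono}(ii) gives
\[
\lambda_0V_1(S)\ge1+\eta-o(1),\qquad\eta:=e^{-v/g}\,\frac{2g-1}{gv}>0 .
\]

\emph{Step 2: the follower shares the gain.} Put $\kappa=(r-\alpha)/(r+\beta)$, choose $C$ with $e^{-C}<\kappa\eta/2$, and let $\tau=Cs$. Take an admissible path from $S$ that gives firm 1 at least $V_1(S)-o(s)$. On it, let
\[
\zeta=\lambda_0\int_0^\tau w_t\de t,\qquad\zeta_i=\lambda_0\int_\tau^\infty w_t\pi_i(x_t)\de t .
\]
Then $1-e^{-C}-o(1)\le\zeta\le C$, and $\lambda_0$ times firm $i$'s payoff is $\zeta+\zeta_i+o(1)$. Let $\Psi(t)$ be the probability of surviving to $\tau+t$ given survival to $\tau$. The bounds on profit growth give
\[
\zeta_1\le\lambda_0w_\tau\pi_1(x_\tau)\int_0^\infty e^{-(r-\alpha)t}\Psi(t)\de t,\qquad
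\zeta_2\ge\lambda_0w_\tau\pi_2(x_\tau)\int_0^\infty e^{-(r+\beta)t}\Psi(t)\de t .
\]
Because $\Psi$ is nonincreasing, $z\int_0^\infty e^{-zt}\Psi(t)\de t$ is nondecreasing in $z$. Hence $\zeta_2\ge(\kappa-o(1))\zeta_1$. The path is admissible, so
\[
\lambda_0V_2(S)\ge\zeta+\kappa(1+\eta-\zeta)-o(1)\ge1+\kappa\eta/2-o(1).
\]

\emph{Step 3: the initial pause.} Lemma~\ref{lem:mono}(ii), applied to the path from $O$ to $S$, gives $\lambda_0V_2(O)\ge1+\kappa\eta/(2e)-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Take $N$ so large that Lemma~\ref{lem:pause} holds and $\lambda_0>\gamma$. Pacing is an outcome by (F2). Now fix any stationary MPE and any outcome from $O$. We have $V_i(O)>1/(\delta+\lambda_0)\ge R(0)$, so Proposition~\ref{prop} applies at $O$.

If $k_1(O),k_2(O)>0$, both positions rise initially. By Proposition~\ref{prop}(a) the outcome is racing and $V_i(O)=R(0)$, a contradiction. Lemma~\ref{lem:one} excludes the case in which exactly one of them is positive. So both are nonpositive, and $V_i(O)\ge1/\rho$ for both firms. By Proposition~\ref{prop}(b), the outcome paces until some $T$ and then races. Since $R(0)<1/\rho\le V_i(O)$, we must have $T=\infty$.
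\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}\label{app:brink}

\emph{Step 1: the strategies.} Let $\chi=\max\{4\alpha/g,\ \alpha(\rho+\alpha)/\rho\}$. Since $\log\ell(D)\to-\infty$ as $D\downarrow0$, there is $d>0$ with $\ell'(d)\ge2\chi\ell(d)$. Take $N$ so large that $\lambda(d)\ge\rho$ and $\lambda(d/2)>v\alpha$. Concavity then gives
\begin{equation}\label{steep}
\lambda'(D)\ge\chi\,m(d)\ge\chi\,m(D)\qquad\text{for }0<D\le d,
\end{equation}
and $D_\theta$ is unique and smaller than $d/2$.

Put $h=e^{cD_\theta}/(\rho+\theta)$ and $Y(z)=[\beta z+\log(h\,m(z))]/\alpha$ for $z\in[0,D_\theta]$. Then $Y(D_\theta)=D_\theta$ and $Y'>4$, so $L:=-Y(0)>0$. Define
\[
b(z)=0\ \ (z\le-L),\qquad b(z)=Y^{-1}(z)\ \ (-L\le z\le D_\theta),\qquad b(z)=z\ \ (z\ge D_\theta).
\]
Thus $b(z)\ge z$ everywhere, and $0<b'<1/4$ on $(-L,D_\theta)$. The following sets cover the plane:
\begin{gather*}
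\mathcal R=\{x_1<b(x_2),\ x_2<b(x_1)\},\qquad\mathcal C_i=\{x_i>b(x_j)\},\qquad\Delta=\{x_1=x_2>D_\theta\},\\
\Gamma_i=\{x_i=b(x_j),\ -L\le x_j\le D_\theta\},\qquad E_i=\{x_i=0,\ x_j<-L\}.
\end{gather*}
They are disjoint, except that $\Gamma_1$ and $\Gamma_2$ share the point $(D_\theta,D_\theta)$. By construction, $H_j=h$ on $\Gamma_i$. At states with $D<d$, firm $i$
\[
\text{paces on }\Gamma_1\cup\Gamma_2\cup E_i,\qquad\text{pauses on }\mathcal C_i\cup\Delta,\qquad\text{and races elsewhere.}
\]
Following these prescriptions gives an admissible \emph{prescribed path} from each state with $D\le d$. From $\mathcal R$ or $\mathcal C_i$ it moves in a straight line to $\Gamma_1\cup\Gamma_2\cup E_1\cup E_2\cup\Delta$. It then moves along $E_i$ or $\Delta$, if it is on one of them, and comes to rest on $\Gamma_1\cup\Gamma_2$. From $O\in\mathcal R$ it is the path in the theorem.

Let $U(x)$ be firm 1's payoff on the prescribed path. Steps 2--5 show that
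\begin{equation}\label{ver}
\tfrac{\de}{\de t}U(x_t)\le mU-\pi_1\quad\text{almost everywhere on every 1-feasible path,}
\end{equation}
with $U$ suitably extended to $D>d$. The argument for firm 2 is symmetric.

\emph{Step 2: the gradient of $U$.} The boundary values are as follows.
\begin{itemize}
\item On $\Gamma_1$, $U=H_1=he^{(\alpha+\beta)(x_1-x_2)}$. On $\Gamma_2$, $U=H_1=h$.
\item On $E_1$, firm 1's flow falls at rate $\beta v$ until the path stops, so $-\beta vU\le\rho U-\pi_1\le0$.
\item On $E_2$, its flow rises at rate $\alpha v$ until the path stops, so $0\le\rho U-\pi_1\le\alpha vU$.
\item On $\Delta$, $H_1$ rises along the prescribed path by \eqref{steep}, so $mU-\pi_1\ge0$.
\end{itemize}
From $x\in\mathcal R\cup\mathcal C_1\cup\mathcal C_2$, the path has constant velocity $u$ until a date $\tau$ at which it meets the boundary transversally. Differentiating $U(x)=\int_0^\tau w_t\pi_1\de t+w_\tau U(x_\tau)$ and using Fubini's theorem gives
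\begin{equation}\label{grad}
\nabla U(x)=\int_0^\tau w_t\,[\nabla\pi_1-U\nabla m](x_t)\de t+w_\tau\,q .
\end{equation}
Here $q$ is the vector at $x_\tau$ that satisfies $q\cdot u=mU-\pi_1$ and agrees with the derivative of $U$ along the boundary. Solving these two linear equations gives:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\text{Arrival}&q=(q_1,q_2)\\ \hline
\text{at }\Gamma_1\text{ from }\mathcal R&(\alpha+\beta)U\cdot(1,-1)\\
\text{at }\Gamma_1\text{ from }\mathcal C_1&-(\alpha+\beta)U\,\frac{1-b'}{g+vb'}\cdot(v,g)\\
\text{at }\Gamma_2&(0,0)\\
\text{at }E_1&(0,\ (\rho U-\pi_1)/v)\\
\text{at }E_2&((\rho U-\pi_1)/v,\ 0)\\
\text{at }\Delta\text{ from }\mathcal C_1&(-(mU-\pi_1)/g,\ 0)\\
\text{at }\Delta\text{ from }\mathcal C_2&(0,\ -(mU-\pi_1)/g)
\end{array}
\]
The integral of $|\nabla m|$ over a straight segment is at most the change in $\lambda$ divided by $\min\{g,v\}$, even if $\lambda'(0+)=\infty$. So $U$ is locally Lipschitz. It is $C^1$ except on the boundary curves and on the straight prescribed segments that end at the corners $(0,-L)$, $(-L,0)$, and $(D_\theta,D_\theta)$.

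\emph{Step 3: incentives where $U$ is smooth.} At such states firm 2's speed is locally constant, and the prescribed velocity satisfies \eqref{ver} with equality. It suffices to show that $\partial_1U\ge0$ where firm 1 races and $\partial_1U\le0$ where it pauses.

In $\mathcal C_2$, in the part of $\mathcal R$ with $x_1<x_2$, and on segments in $\mathcal R$ that end on $E_1$, we have $\partial_1m=0$ and $q_1\ge0$. So $\partial_1U>0$ by \eqref{grad}. On a segment in $\mathcal R$ that ends on $\Gamma_1$, the positive terms in \eqref{grad} sum to at least $\alpha U(x)$. Since $w_tU(x_t)\le U(x)$, the negative term has size at most
\[
U(x)\int_0^\tau\lambda'(x_{1t})\de t\le U(x)\,\theta/v\le\alpha U(x).
\]
Thus $\partial_1U\ge0$ there as well.

From a state in $\mathcal C_1$, the hazard never rises along the prescribed path, so $U\ge\pi_1/(m+\alpha)$. By \eqref{steep}, $\lambda'U\ge\chi\rho\,\pi_1/(\rho+\alpha)\ge\alpha\pi_1$ throughout $\mathcal C_1$. Also $q_1\le0$. Hence $\partial_1U\le0$.

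\emph{Step 4: incentives on the exceptional curves.} At almost every date at which a path lies on one of these curves, its velocity is tangent to the curve. At almost every date at which it lies at a corner, its velocity is zero, and there $mU=\pi_1$.

On $E_1$ and on the interior segments, $K_2$ is a single nonzero speed, so tangency forces the prescribed velocity. On $\Gamma_1$ away from $(D_\theta,D_\theta)$, $K_2\subseteq[0,v]$. The path can therefore only move up $\Gamma_1$, which lowers $U$, while $mU=\pi_1$. On $\Gamma_2$, $U$ is constant and $mU=\pi_1$. On $E_2$, $\dot U=(\dot x_1/v)(mU-\pi_1)$. On $\Delta$, $\dot U=(-\dot x_1/g)(mU-\pi_1)$. In these last two cases $mU\ge\pi_1$ and the first factor is at most one. This proves \eqref{ver} at dates with $D<d$.

\emph{Step 5: distant states.} On $\{D=d\}$ write $U=\pi_1\,f(x_1-x_2)$, and use this formula to extend $U$ to $\{D>d\}$. By \eqref{grad} and Step 2, $-(\alpha+\beta)U\le\partial_2U\le0$ in $\mathcal C_1$ and $0\le\partial_1U\le\alpha U$ in $\mathcal C_2$. Hence $|f'|\le\alpha f$. The gap $x_1-x_2$ changes at rate at most one. So on \emph{every} path, at almost every date with $D\ge d$,
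\[
\dot U\le(\gamma+\alpha)U\le2\alpha U .
\]
With $\bar m=m(d)$, it therefore suffices to show that $1/f\le\bar m-2\alpha$.

From a state with $D=d$, the prescribed frontier is $d-gt$ for $t\le d/(2g)$. By concavity and \eqref{steep}, $m\le\bar m(1-\chi gt)$ during that time. Firm 1's flow falls at a rate below $\alpha$. Thus, as $N$ and hence $\bar m$ tend to infinity,
\[
f\ge\int_0^{d/(2g)}e^{-(\bar m+\alpha)t}\Big(1+\frac{\chi g\bar m t^2}2\Big)\de t
=\frac1{\bar m}+\frac{\chi g-\alpha}{\bar m^2}+O(\bar m^{-3}).
\]
Since $\chi g\ge4\alpha$, this gives $1/f\le\bar m-3\alpha+O(1/\bar m)$, uniformly in $\theta$ and in the gap. So \eqref{ver} holds for large $N$, whatever is prescribed on $\{D\ge d\}$. Multiplying \eqref{ver} by $w_t$, integrating, and using $U\ge0$ shows that every 1-feasible path from $x$ gives firm 1 at most $U(x)$.

\emph{Step 6: completing the profile.} Choose four disjoint countable dense subsets of $\{x_1\ge d,\ x_1>x_2\}$, and prescribe the four corners of $[-g,v]^2$ on them, one corner on each. Use the mirror-image prescriptions on their reflections, and let both firms pause at all other states with $D\ge d$. The profile is Borel, stationary, and symmetric, and $K[\sigma]=[-g,v]^2$ on $\{D\ge d\}$.

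From a state with $D\le d$, the prescribed path is admissible and attains each firm's upper bound. From a state with $D>d$, any $i$-feasible path is admissible until it first reaches $D=d$, if it ever does. Replacing its remainder by the prescribed path gives an admissible path that is at least as good for firm $i$. By (F1), the profile is an MPE, and the prescribed path from $O$ is an outcome. Its hazard is $\theta>0$ from date $D_\theta/v$ on, so disaster occurs with probability one. \qed

\subsection{Proof of Theorem \ref{thm:cut}}

The stated outcomes exist by (F2). Fix a stationary MPE and an outcome from $O$. Proposition~\ref{prop} applies because \eqref{JD} holds.

\emph{Step 1: low risk.} Here $V_i(O)\ge R(0)>1/\rho$. By Proposition~\ref{prop}(b), the outcome paces until some $T$ and then races. Its payoff is below $R(0)$ unless $T=0$. This proves (a).

\emph{Step 2: only two outcomes.} Let $\lambda^{\mathrm{eff}}>vc$, so that $R(0)<1/\rho$. Either both of $k_1(O)$ and $k_2(O)$ are positive or neither is. This is immediate under symmetry, and it follows from Lemma~\ref{lem:one} when $\lambda_0>\gamma$. If neither is positive, then $V_i(O)\ge1/\rho$ for both firms, and Proposition~\ref{prop}(b) gives pacing. If both are positive, Proposition~\ref{prop}(a) gives racing. This proves (b).

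\emph{Step 3: high risk.} Suppose the MPE is regular and $k_1(O),k_2(O)>0$. Both are then positive near $Z=(0,-G)$ for small $G>0$. By Proposition~\ref{prop}(a), both firms race forever on an outcome from $Z$, so $V_1(Z)=\pi_1(Z)R(0)$. Now consider the path from $Z$ on which firm 1 paces and firm 2 races. It reaches $O$ at date $s=G/v$. With $B=\rho+\beta v=\delta+v\alpha$, Lemma~\ref{lem:mono}(ii) gives
\[
R(0)\ge\frac{1-e^{-Bs}}B+e^{-Bs}R(0).
\]
Hence $R(0)\ge1/B$, that is, $\lambda^{\mathrm{eff}}\le v\alpha$. When $\lambda^{\mathrm{eff}}>v\alpha$, only the first case of Step 2 remains, and the outcome is pacing. This proves (c). \qed

\end{document}
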